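\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage{lmodern}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\To}{\rightarrow}
\newcommand{\noin}{\noindent}
\newcommand{\e}{\varepsilon}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cstar}{\mathrm{C^*}}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Lg}{\mathrm{Lg}}
\newcommand{\Um}{\mathrm{Um}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tsr}{\mathrm{tsr}}
\newcommand{\bsr}{\mathrm{bsr}}
\newcommand{\csr}{\mathrm{csr}}
\newcommand{\hsr}{\mathrm{hsr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
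\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}{Question}

\begin{document}
\title{Bott's stable range for Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noin We determine the stable range for the homotopy groups of general linear groups over complex Banach algebras. If $A$ has topological stable rank $n$, then $\pi_k(\GL_m(A))\simeq K_{k+1}(A)$ for $k\leq 2(m-n)$. This doubles the range known since the 1980s, and it is optimal. The bound had been derived conditionally from Rieffel's conjectural estimate $\tsr(C([0,1]^2,A))\leq\tsr(A)+1$. We show that this estimate is false for Banach algebras. Our proof rests instead on a theorem of Oka type: over any Banach algebra, odd-dimensional spheres of sufficiently long unimodular vectors can be deformed into boundary values of polynomial maps.
\end{abstract}

\maketitle

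\section{Introduction}
The homotopy group $\pi_k(\GL_m(\C))$ is independent of $m$ once $2m>k$. This is the stable range in which Bott periodicity applies. The reason is that $\C^m\setminus\{0\}$ is $(2m-2)$-connected, so each new coordinate buys \emph{two} degrees of stability. We show that the same holds over every complex Banach algebra of finite topological stable rank.

Algebras are complex and unital in what follows. We write $A(\Sigma)$ for the algebra of continuous maps from a compact space $\Sigma$ to $A$, and $I$ for the unit interval. The role of $\C^m\setminus\{0\}$ is played by the open set
\[\Lg_m(A)=\{(a_1,\dots,a_m)\in A^m:\; Aa_1+\dots+Aa_m=A\},\]
and the \emph{topological stable rank} $\tsr(A)$ is the least $n$ for which $\Lg_n(A)$ is dense in $A^n$ (Rieffel \cite{Rie83}). Nica \cite{Nic08} introduced two families of ranks which measure stabilization in K-theory. The rank $\csr_k(A)$ is the least $n$ such that $\Lg_m(A)$ is $k$-connected for all $m\geq n$. The rank $\hsr_k(A)$ is the least $n$ such that $\pi_i(\GL_m(A))\To\pi_i(\GL_{m+1}(A))$ is an isomorphism for all $m\geq n$ and all $i\leq k$.

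The general bounds available so far give only \emph{one} degree of stability for each new coordinate:

\begin{thm}\label{old}
For a Banach algebra $A$, both $\csr_k(A)$ and $\hsr_k(A)$ are at most $\tsr(A)+k+1$.
\end{thm}

\noin This is essentially due to Corach and Larotonda \cite[Thm.6.3]{CL86}; see \cite[Prop.6.4, Cor.6.13]{Nic08}. Results of Rieffel (\cite[\S 8]{Rie83}, \cite[Thm.2.10]{Rie87}) improve the additive constant, but not the coefficient of $k$. Much more is known for special classes of $\Cstar$-algebras, whose homotopy groups are stable from the outset \cite{Rie87, Tho91, Hua24, EHS26}. Those results depend on divisibility properties which a general Banach algebra does not have.

It is shown in \cite{Nic08} that $k$ could be replaced by about $k/2$ in Theorem~\ref{old} if the estimate
\[(R)\qquad \tsr(A(I^2))\leq\tsr(A)+1\]
were always true. The estimate $(R)$ is Question 1.8 of \cite{Rie83}, and \cite[Rem.6.14]{Nic08} singles it out as the key to good bounds on stabilization. We prove the two conditional bounds of \cite{Nic08} with no such assumption.

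\begin{thm}\label{main}
Let $A$ be a Banach algebra with $\tsr(A)=n<\infty$. Then $\Lg_m(A)$ is $(2(m-n)-1)$-connected for all $m>n$. Equivalently,
\[\csr_k(A)\leq \tsr(A)+\big\lfloor\tfrac{1}{2}k\big\rfloor+1\qquad (k\geq 0).\]
\end{thm}

\begin{thm}\label{GL}
Let $A$ be a Banach algebra with $\tsr(A)=n<\infty$, and let $m\geq n$. The natural map $\pi_k(\GL_m(A))\To K_{k+1}(A)$ is bijective for $k\leq 2(m-n)$, and surjective for $k=2(m-n)+1$. In particular,
\[\hsr_k(A)\leq\tsr(A)+\big\lceil\tfrac{1}{2}k\big\rceil\qquad (k\geq 0).\]
\end{thm}

These ranges are optimal for every $n$ (Example~\ref{sharp}). The bounds on $\csr_k$ and $\hsr_k$ extend to good Fr\'echet algebras (Corollary~\ref{frechet}).

The route through $(R)$ turns out to be closed. Theorem~\ref{old} comes from the inequality $\tsr(A(I^d))\leq\tsr(A)+d$, and this inequality cannot be improved:

\begin{thm}\label{counter}
There is a uniform algebra $A$ such that $\tsr(A)=1$ and $\tsr(A(I^d))=d+1$ for all $d\geq 1$. In particular, $(R)$ fails for Banach algebras.
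\end{thm}

\noin Our example is not self-adjoint, and it has no bearing on $(R)$ for $\Cstar$-algebras. It shows that Theorem~\ref{main} cannot be proved by general position: a small perturbation of a real $d$-parameter family may need $d$ extra coordinates in order to become left-generating.

\emph{Holomorphic} families behave better. By an argument of Rieffel, a polynomial family in $j$ complex parameters needs only $j$ extra coordinates, although it has real dimension $2j$. So the task is to represent homotopy classes by holomorphic families. The following theorem does this, with no hypothesis on the stable rank. Here $D_j$ is a certain compact convex body in $\C^j$, so that $\partial D_j$ is a sphere of dimension $2j-1$.

\begin{thm}\label{oka}
Let $A$ be a Banach algebra and let $m\geq j+1$. Every continuous map from $\partial D_j$ to the component of $(1,0,\dots,0)$ in $\Lg_m(A)$ is homotopic, within $\Lg_m(A)$, to the restriction of a polynomial map $\C^j\To A^m$.
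\end{thm}

For loops, a statement of this kind is obtained by approximating with a Laurent polynomial and clearing denominators, as in Atiyah and Bott's proof of periodicity \cite{AB64}. On higher spheres there is no denominator to clear. Instead, we add to the given map a large, rapidly oscillating term which points in complementary directions. This does not change the homotopy class, the new term is almost holomorphic, and it dominates the non-holomorphic part of the original map.

Two ideas from elsewhere enter here. Pushing in complementary directions comes from the construction of proper holomorphic maps by L{\o}w \cite{Low85} and Forstneri\v{c} \cite{For86}. Gaussian sums, whose multiples by slowly varying functions are almost holomorphic, come from Donaldson \cite{Don96}. For scalar coefficients, comparisons between holomorphic and continuous maps go back to Segal \cite{Seg79} and Mostovoy \cite{Mos06}. Their arguments are homological and depend on finite dimensionality.

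Section~\ref{unimodular} collects some facts on unimodular elements, including Rieffel's perturbation argument. The oscillating functions are constructed in Section~\ref{theta}, and Theorem~\ref{oka} is proved in Section~\ref{rep}. Theorems~\ref{main} and \ref{GL} follow in Section~\ref{range}. Section~\ref{R} contains the counterexample to $(R)$. In Section~\ref{App} we apply the results to splitting and cancellation of projective modules.


\section{Unimodular elements}\label{unimodular}
It costs nothing to work with projective modules in place of $A^m$, and this will be useful in Section~\ref{App}. We normalize Banach algebra norms so that $\|1\|=1$.

\subsection{Basic facts}
Let $F$ be a finitely generated projective right module over a Banach algebra $A$. As a direct summand of some $A^N$, it is a Banach space, and $A$-linear maps between such modules are bounded. An element $v\in F$ is \emph{unimodular} if $\phi(v)=1$ for some $A$-linear map $\phi:F\To A$. It suffices that $\phi(v)$ be invertible for some such $\phi$. Hence the set $\Um(F)$ of unimodular elements is open. We have $\Um(A^m)=\Lg_m(A)$ and, for a summand $F$ of $A^N$, we have $\Um(F)=F\cap\Lg_N(A)$.

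\begin{lem}\label{basic}
a) If $v$ and $v'$ lie in the same component of $\Um(F)$, then $v'=gv$ for some $g\in\Aut_A(F)$.

b) Let $\Sigma$ be a compact Hausdorff space. An element $v\in A(\Sigma)^N$ is unimodular if and only if $v(x)$ is unimodular for every $x\in\Sigma$.

c) Let $B$ be a closed cell, and let $f$ be a continuous map from $B$ to the component of an element $e$ of $\Um(F)$. Then there is a continuous map $g:B\To\Aut_A(F)$ with $f(x)=g(x)e$ for all $x\in B$.
\end{lem}

\begin{proof}
a) Let $\phi(v)=1$. For $v'$ close to $v$, the map $w\mapsto w+(v'-v)\phi(w)$ is an automorphism taking $v$ to $v'$. So the orbits of $\Aut_A(F)$ are open, and they partition $\Um(F)$.

b) If $\phi(v(x))=1$, then $\phi(v(y))^{-1}\phi$ is a left inverse of $v(y)$ for $y$ near $x$, and it depends continuously on $y$. Patch these left inverses with a partition of unity. The converse is clear.

c) By b), $f$ is a unimodular element of the $A(B)$-module $F(B)$. As $B$ is contractible, $f$ lies in the component of the constant map $e$. Apply a) over $A(B)$.
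\end{proof}

\subsection{Perturbing polynomial families}
Let $\D$ be the closed unit disk and let $\T$ be its boundary. The next lemma is Rieffel's Euclidean algorithm \cite[Thm.7.1]{Rie83}, adapted to polynomials. We include the proof.

\begin{lem}\label{euclid}
Let $\Sigma$ be $\D$ or $I$, and let $\mathcal{A}$ be the closure of $A[z]$ in $A(\Sigma)$. Then $\tsr(\mathcal{A})\leq\tsr(A)+1$.
\end{lem}

\begin{proof}
Let $n=\tsr(A)<\infty$, and let $O\subseteq\mathcal{A}^{n+1}$ be open and nonempty. Define the length of a polynomial to be its degree plus one, the zero polynomial having length $0$. Among all columns $q=Ep$ with $p\in O\cap A[z]^{n+1}$ and $E\in\GL_{n+1}(A[z])$, choose one for which the sum of the lengths of the entries $q_0,\dots,q_n$ is least. A small perturbation of the coefficients of $q$ still belongs to $EO$.

Suppose that all the $q_i$ are non-zero. Let $d_i$ be the degree of $q_i$ and let $a_i$ be its leading coefficient. After a permutation, $d_0$ is the largest degree. After a small perturbation, which does not change the degrees, we have $(a_1,\dots,a_n)\in\Lg_n(A)$. Write $a_0=\sum_{i\geq 1}b_ia_i$. The elementary operation which replaces $q_0$ by $q_0-\sum_{i\geq 1}b_iz^{d_0-d_i}q_i$ lowers the total length, a contradiction.

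So some $q_i$ is zero. Replacing it by a small non-zero scalar gives a unimodular element of $EO$. Hence $O$ meets $\Lg_{n+1}(\mathcal{A})$.
\end{proof}

\begin{cor}\label{generic}
Let $\tsr(A)\leq n$.

a) Let $m\geq n+j$. Every polynomial map $\C^j\To A^m$ is a uniform limit, on $\D^j$, of continuous maps $\D^j\To\Lg_m(A)$.

b) We have $\tsr(A(I))\leq n+1$ and $\tsr(A(\T))\leq n+1$.
\end{cor}

\begin{proof}
a) Applying Lemma~\ref{euclid} $j$ times, we see that the closure of $A[z_1,\dots,z_j]$ in $A(\D^j)$ has topological stable rank at most $n+j$.

b) Polynomials are dense in $A(I)$, so the first inequality is Lemma~\ref{euclid}. Laurent polynomials are dense in $A(\T)$. Given an $(n+1)$-tuple $p$ of Laurent polynomials, apply a) to $z^Np$ for large $N$, restrict to $\T$, and divide by $z^N$.
\end{proof}


\section{Almost holomorphic functions}\label{theta}
Fix $j\geq 1$. Write points of $\C^j$ as $(z,\zeta)$ with $z\in\C^{j-1}$ and $\zeta\in\C$, and put
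\[x=\re z\in\R^{j-1},\qquad r=\re\zeta+|x|^2.\]
The function $r$ is convex, so
\[D=D_j=\big\{(z,\zeta):\; r\leq 0,\quad |z|^2+|\zeta|^2\leq 1\big\}\]
is a compact convex subset of $\D^j$ with nonempty interior.

For $\tau\geq 1$ and $k\in\Z^{j-1}$, consider the entire function
\[\gamma_k=\exp\big(\tau^2\zeta+2\tau\, k\cdot z-|k|^2\big).\]
Its modulus is
\begin{equation}\label{gauss}
|\gamma_k|=\exp\big(\tau^2r-|k-\tau x|^2\big).
\end{equation}
For $1\leq l\leq j$, let $P_l=P^\tau_l$ be the sum of the $\gamma_k$ over those $k$ which have exactly $l-1$ odd coordinates. The sum converges locally uniformly, so $P_l$ is entire. When $j=1$ there is no variable $z$, and $P_1=\exp(\tau^2\zeta)$.

These functions have two properties. They do not vanish simultaneously on the hypersurface $\{r=0\}$, and their products with continuous functions are almost holomorphic. It is important that there are only $j$ of them.

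\begin{lem}\label{lower}
There is a constant $c>0$, depending only on $j$, such that $\max_l|P_l^\tau|\geq c$ on $\{r=0\}$ for all $\tau\geq 1$.
\end{lem}

\begin{proof}
For $\nu\in\{0,1\}$ and $s\in\C$, put $\theta_\nu(s)=\sum_{k\in 2\Z+\nu}\exp(2ks-k^2)$. Then, with $t$ an indeterminate,
\begin{equation}\label{product}
\sum_{l=1}^{j}P_l\,t^{l-1}=\exp(\tau^2\zeta)\prod_{i=1}^{j-1}\big(\theta_0(\tau z_i)+t\,\theta_1(\tau z_i)\big).
\end{equation}
Let $y=\re s$. The $k$-th term of $\theta_\nu(s)$ has modulus $\exp(y^2-(y-k)^2)$. If $\nu$ is the parity of an integer nearest to $y$, then
\[e^{-y^2}|\theta_\nu(s)|\geq e^{-1/4}-2\sum_{i\geq 1}e^{-(2i-1/2)^2}>\tfrac{1}{2}.\]
On $\{r=0\}$ we have $|\exp(\tau^2\zeta)|=\prod_i\exp(-\tau^2x_i^2)$. So, up to a scalar of modulus one, \eqref{product} is a product of $j-1$ polynomials $a_i+b_it$ with $\max\{|a_i|,|b_i|\}\geq\frac{1}{2}$. A product of non-zero polynomials is non-zero. By homogeneity and compactness, the largest coefficient of such a product is bounded below in modulus by a positive constant depending only on $j$.
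\end{proof}

\begin{lem}\label{almost}
Let $W$ be a complex Banach space, let $q:\partial D\To W$ be continuous, and let $1\leq l\leq j$. As $\tau\To\infty$, the uniform distance on $\partial D$ from $P^\tau_l\,q$ to the set of polynomial maps $\C^j\To W$ tends to $0$.
\end{lem}

\noin Polynomial maps are understood to be polynomial in the complex coordinates $z$ and $\zeta$.

\begin{proof}
By \eqref{gauss}, there is a constant $C$, independent of $\tau$, such that $|P_l^\tau|\leq Ce^{\tau^2r}\leq C$ on $D$. Hence the maps $q$ for which the conclusion holds form a closed linear subspace, and this subspace is stable under multiplication by scalar polynomials in $z$ and $\zeta$. We have $\bar z=2x-z$ and $\bar\zeta=2r-2|x|^2-\zeta$. By the Stone--Weierstrass theorem, it therefore suffices to treat $q=x^\alpha r^bw$, where $\alpha$ is a multi-index, $b\geq 0$, and $w\in W$. We may drop the constant vector $w$.

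If $b\geq 1$, then $|P_l^\tau x^\alpha r^b|\leq C|r|^be^{\tau^2r}$ on $D$. Since $r\leq 0$, this tends to $0$ uniformly.

If $b=0$, consider the entire function $h=\sum(k/\tau)^\alpha\gamma_k$, the sum being over the same $k$ as in the definition of $P_l$. Expanding $k/\tau=x+(k-\tau x)/\tau$, and using $|x|\leq 1\leq\tau$, we get
\[|(k/\tau)^\alpha-x^\alpha|\leq C_\alpha\,\tau^{-1}(1+|k-\tau x|)^{|\alpha|}.\]
So, by \eqref{gauss}, on $D$ we have
\[|h-x^\alpha P_l^\tau|\leq C_\alpha\,\tau^{-1}\sup_{a\in\R^{j-1}}\sum_{k\in\Z^{j-1}}(1+|k-a|)^{|\alpha|}e^{-|k-a|^2}.\]
The supremum is finite, so the right-hand side is $O(\tau^{-1})$. Finally, $h$ is a uniform limit on $D$ of its Taylor polynomials.
\end{proof}


\section{Polynomial representatives}\label{rep}
We now prove Theorem~\ref{oka}, in the following form.

\begin{thm}\label{okaF}
Let $A$ be a Banach algebra, and let $F=A^{j+1}\oplus E$ be a finitely generated projective module. Let $e_0,\dots,e_j$ be the standard basis of the first summand. Then every continuous map $f$ from $\partial D_j$ to the component of $e_0$ in $\Um(F)$ is homotopic, within $\Um(F)$, to the restriction of a polynomial map $\C^j\To F$.
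\end{thm}

\begin{proof}
Let $\phi_0,\dots,\phi_j:F\To A$ be the coordinate maps. The sets
\[B=\big\{r=0,\;\; |z|^2+(\im\zeta)^2\leq\tfrac{1}{4}\big\},\qquad B'=\big\{r=0,\;\; |z|^2+(\im\zeta)^2\leq\tfrac{1}{16}\big\}\]
are closed $(2j-1)$-cells in the sphere $\partial D$, and $B'$ lies in the interior of $B$. After a homotopy, we may assume that $f=e_0$ outside $B'$. Choose a continuous function $\chi:\partial D\To[0,1]$ which equals $1$ on $B'$ and is supported in the interior of $B$.

By Lemma~\ref{basic} c), there is a continuous map $g:B\To\Aut_A(F)$ with $f=ge_0$ on $B$. Put $\psi_l=\phi_l\circ g^{-1}$ for $0\leq l\leq j$. These are $A$-linear maps $F\To A$ which depend continuously on the point of $B$. Choose $C$ with $\|\phi_0\|\leq C$ and $\|\psi_l\|\leq C$ for all $l$, at all points of $B$. With $c$ as in Lemma~\ref{lower}, fix $\delta$ and $\lambda$ such that
\begin{equation}\label{constants}
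\delta=\frac{1}{2C},\qquad \lambda c>C(\|e_0\|+\delta).
\end{equation}
None of these choices involves $\tau$. Now define $u:\partial D\To F$ by
\[u=\lambda\sum_{l=1}^{j}P_l^\tau\;\chi\, ge_l\]
on $B$, and by $u=0$ outside $B$. By Lemma~\ref{almost}, applied to the $j$ continuous maps $\lambda\chi ge_l$, we can fix $\tau$ and a polynomial map $p:\C^j\To F$ such that
\[\|p-u\|\leq\delta\quad\textrm{ on }\partial D.\]
On $B$ we have
\begin{equation}\label{values}
\psi_0(f)=1,\quad\psi_0(u)=0,\qquad \psi_l(f)=0,\quad\psi_l(u)=\lambda\chi P_l\quad(1\leq l\leq j).
\end{equation}
By Lemma~\ref{lower} and \eqref{constants}, at each point of $B'$ there is an index $l\geq 1$ with the following property:
\begin{equation}\label{large}
\psi_l(u)+\psi_l(w)\;\textrm{ is invertible for all } w\in F \textrm{ with }\|w\|\leq\|e_0\|+\delta.
\end{equation}

We claim that the three straight-line homotopies
\[f\;\leadsto\; f+u\;\leadsto\; e_0+u\;\leadsto\; e_0+p\]
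take values in $\Um(F)$. Let $0\leq s\leq 1$.

The first homotopy is $f+su$. It equals $e_0$ outside $B$, while on $B$ we have $\psi_0(f+su)=1$ by \eqref{values}.

The second homotopy is $(1-s)f+se_0+u$. Outside $B'$ it equals $f+u$, which we know to be unimodular. At a point of $B'$, take $l$ as in \eqref{large}. The value of $\psi_l$ on the homotopy is $\psi_l(u)+\psi_l(se_0)$, which is invertible.

The third homotopy is $e_0+u+\eta$, where $\eta=s(p-u)$ has norm at most $\delta$. Outside $B$ we have $u=0$, and $\phi_0(e_0+\eta)$ lies within $\frac{1}{2}$ of $1$. On $B\setminus B'$ we have $e_0=f$, so $\psi_0(e_0+u+\eta)=1+\psi_0(\eta)$ also lies within $\frac{1}{2}$ of $1$. On $B'$ we apply \eqref{large} with $w=e_0+\eta$.

This proves the claim, and $e_0+p$ is the required polynomial map.
\end{proof}

\begin{rem}
The condition $m\geq j+1$ in Theorem~\ref{oka} cannot be dropped. For $A=\C$ and $m=j$, a polynomial map with no zeros on $\partial D_j$ has non-negative degree there, so maps of negative degree have no polynomial representative.
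\end{rem}


\section{The stable range}\label{range}

\subsection{Connectivity of the set of unimodular elements}
Theorem~\ref{main} is the case $E=0$ of the next result.

\begin{thm}\label{mainF}
Let $A$ be a Banach algebra with $\tsr(A)\leq n$, and let $F=A^m\oplus E$ be a finitely generated projective module with $m>n$. Then $\Um(F)$ is $(2(m-n)-1)$-connected.
\end{thm}

\begin{proof}
An element of $F$ is unimodular as soon as its component in $A^m$ is. So Corollary~\ref{generic} a) gives the following, for $1\leq j\leq m-n$:
\begin{itemize}
\item[$(*)$] every polynomial map $\C^j\To F$ is a uniform limit, on $\D^j$, of continuous maps $\D^j\To\Um(F)$.
\end{itemize}

\emph{Degree zero.} Let $v,v'\in\Um(F)$. Applying $(*)$ to $z\mapsto(1-z)v+zv'$, we find a path in $\Um(F)$ whose endpoints are as close as we like to $v$ and $v'$. Since $\Um(F)$ is open, it is path-connected.

\emph{Odd degrees.} Let $1\leq j\leq m-n$, and let $f:\partial D_j\To\Um(F)$ be continuous. We have $m\geq j+1$, and $\Um(F)$ is connected. By Theorem~\ref{okaF}, $f$ is homotopic to the restriction of a polynomial map $p$. The compact set $p(\partial D_j)$ has positive distance from the complement of $\Um(F)$. By $(*)$, there is a continuous map $p':D_j\To\Um(F)$ whose uniform distance from $p$ is smaller than this. Then $p$ and $p'$ are homotopic as maps $\partial D_j\To\Um(F)$, and $p'$ extends over the ball $D_j$. So $f$ is null-homotopic, and $\pi_{2j-1}(\Um(F))=0$.

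\emph{Even degrees.} Let $2\leq j\leq m-n$. By Corollary~\ref{generic} b) we have $\tsr(A(\T))\leq n+1$, and $1\leq j-1\leq m-(n+1)$. The previous two steps, applied to the $A(\T)$-module $F(\T)$, give $\pi_{2j-3}(\Um(F(\T)))=0$. By Lemma~\ref{basic} b), $\Um(F(\T))$ is the free loop space of $\Um(F)$. Evaluation at a point of $\T$ is a fibration with a section, whose fiber is the based loop space. Hence $\pi_{2j-2}(\Um(F))$ embeds in $\pi_{2j-3}(\Um(F(\T)))$, and so it vanishes.
\end{proof}

\subsection{General linear groups}
We use the exact sequence of \cite[Cor.1.6]{CL86}, which holds whenever $\Lg_{m'}(A)$ is connected for all $m'>m$:
\[\dots\To\pi_{k+1}(\Lg_{m+1}(A))\To\pi_k(\GL_m(A))\To\pi_k(\GL_{m+1}(A))\To\pi_k(\Lg_{m+1}(A))\To\cdots\]
It ends with a surjection $\pi_0(\GL_m(A))\To\pi_0(\GL_{m+1}(A))$.

\begin{proof}[Proof of Theorem~\ref{GL}]
Let $m\geq n$. By Theorem~\ref{main}, $\Lg_{m+1}(A)$ is $(2(m-n)+1)$-connected. So $\pi_k(\GL_m(A))\To\pi_k(\GL_{m+1}(A))$ is bijective for $k\leq 2(m-n)$, and surjective for $k=2(m-n)+1$. For these $k$, all the subsequent maps in the sequence $\{\pi_k(\GL_{m'}(A))\}_{m'>m}$ are bijective. The limit of this sequence is $K_{k+1}(A)$.
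\end{proof}

\begin{ex}\label{sharp}
Fix $n\geq 1$. The algebras $C(\T^{2n-1})$ and $C(S^{2n-1})$ have topological stable rank $n$ \cite[Prop.1.7]{Rie83}. By \cite[Ex.6.8]{Nic08},
\[\csr_k(C(\T^{2n-1}))=n+\big\lfloor\tfrac{1}{2}k\big\rfloor+1\]
for all $k\geq 0$. So Theorem~\ref{main} is optimal.

For $A=C(S^{2n-1})$ we have $\pi_k(\GL_m(A))\simeq\pi_k(\U_m)\oplus\pi_{k+2n-1}(\U_m)$, compatibly with stabilization. When $k=2(m-n)+1$, the second summand is $\pi_{2m}(\U_m)\simeq\Z/m!$ \cite{Bot58}, whereas the stable group is $0$. Thus injectivity fails in this degree if $m\geq 2$. When $k=2(m-n)+2$, the second summand is finite, whereas the stable group is $\Z$. Thus surjectivity fails in this degree. So Theorem~\ref{GL} is optimal as well.
\end{ex}

\begin{rem}
Complex scalars are essential. The real Banach algebra $\R$ has topological stable rank $1$, and $\Lg_m(\R)$ is only $(m-2)$-connected.
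\end{rem}

\subsection{Good Fr\'echet algebras}
As in \cite{Nic08}, a \emph{good Fr\'echet algebra} is a complete algebra whose topology is given by countably many submultiplicative seminorms, and whose group of invertibles is open. A morphism is \emph{relatively spectral} if it preserves the spectra of the elements of some dense subalgebra. We need three results from \cite{Nic08}, all about good Fr\'echet algebras:

i) a morphism with dense image which preserves spectral radii preserves spectra (Prop.3.2);

ii) a relatively spectral morphism with dense image preserves each $\csr_k$ (Prop.6.15);iii) $\hsr_k\leq\csr_{k+1}-1$ (Prop.6.11).

\begin{cor}\label{frechet}
Let $A$ be a good Fr\'echet algebra. Then, for all $k\geq 0$,
\[\csr_k(A)\leq \tsr(A)+\big\lfloor\tfrac{1}{2}k\big\rfloor+1,\qquad \hsr_k(A)\leq\tsr(A)+\big\lceil\tfrac{1}{2}k\big\rceil.\]
If $A\To B$ is a relatively spectral morphism with dense image in a good Fr\'echet algebra $B$, then $\tsr(A)$ may be replaced by $\tsr(B)$ in both bounds.
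\end{cor}

\begin{proof}
As the invertibles are open, there are a continuous submultiplicative seminorm $\|\cdot\|$ and $\e>0$ such that $1-a$ is invertible whenever $\|a\|<\e$. Hence the spectral radius satisfies $\rho_A(a)\leq\|a\|/\e$. Applying this to the powers of $a$, we get $\rho_A(a)\leq\lim\|a^i\|^{1/i}$.

Let $A'$ be the Banach algebra obtained by completing $A$ modulo the kernel of $\|\cdot\|$. The morphism $A\To A'$ has dense image, so $\tsr(A')\leq\tsr(A)$. We have just seen that it does not decrease spectral radii, so it preserves them. By i) and ii), $\csr_k(A)=\csr_k(A')$, and Theorem~\ref{main} gives the first bound. The second bound follows from iii). The last assertion follows from ii) and iii), together with the first bound for $B$.
\end{proof}


\section{Failure of Rieffel's estimate}\label{R}
We construct a compact subset of $\C^d$ which misses a dense family of algebraic hypersurfaces, yet meets every small perturbation of a totally real ball. Removing a dense family of hypersurfaces is Stolzenberg's device \cite{Sto63}, and Dales and Feinstein \cite{DF08} used it to obtain uniform algebras with dense invertibles. The topological input is the following classical fact, whose consequences for complements of polynomially convex sets were explored in \cite{For94}. Cohomology is \v{C}ech cohomology with real coefficients.

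\begin{thm}[Andreotti--Narasimhan \cite{AN62}]\label{AN}
Let $V$ be a Stein manifold of dimension $d-1$, and let $U\subseteq V$ be a Stein open subset which is Runge in $V$. Then $H^d(V,U)=0$.
\end{thm}

\begin{lem}\label{step}
Let $d\geq 2$, and let $K\subseteq\C^d$ be compact and polynomially convex. Let $p$ be a non-constant polynomial having $0$ as a regular value, put $V=p^{-1}(0)$, and let $Q$ be a closed ball containing $K$. Then every class in $H^{d-1}(K)$ extends to a polynomially convex compact neighborhood of $K\cup(V\cap Q)$.
\end{lem}

\begin{proof}
Put $Y=V\cap Q$ and $L=K\cup Y$. We first check that $L$ is polynomially convex. Its hull lies in $Q$. Given $z\in Q\setminus L$, pick a polynomial $h$ with $|h(z)|>1>\sup_K|h|$. For large $N$, the polynomial $ph^N$ is larger in modulus at $z$ than anywhere on $L$.

The compact set $K\cap V=K\cap Y$ is holomorphically convex in $V$, so it has a basis of neighborhoods in $V$ which are Stein and Runge. By Theorem~\ref{AN} and the continuity of \v{C}ech cohomology, the restriction $H^{d-1}(V)\To H^{d-1}(K\cap Y)$ is onto. Hence so is $H^{d-1}(Y)\To H^{d-1}(K\cap Y)$. By the Mayer--Vietoris sequence, $H^{d-1}(L)\To H^{d-1}(K)$ is onto. By continuity again, a class on $L$ extends to a neighborhood of $L$. Every neighborhood of $L$ contains a polynomially convex compact neighborhood.
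\end{proof}

\begin{prop}\label{Ad}
For each $d\geq 2$ there is a uniform algebra $A_d$ such that $\tsr(A_d)=1$ and $\tsr(A_d(I^d))\geq d+1$.
\end{prop}

\begin{proof}
Let $\Delta$ be the closed unit ball of $\R^d\subseteq\C^d$, let $S$ be its boundary sphere, and let $Q\subseteq\C^d$ be the closed ball of radius $2$ about the origin. By Sard's theorem, there is a sequence $(p_i)_{i\geq 1}$ of non-constant polynomials, each having $0$ as a regular value, which is dense among all polynomials in the uniform norm on $Q$.

Being a compact subset of $\R^d$, the sphere $K_0=S$ is polynomially convex. Applying Lemma~\ref{step} repeatedly, we obtain polynomially convex compact sets $K_i$ such that:

$\cdot$ the interior of $K_i$ contains $K_{i-1}$ and $p_i^{-1}(0)\cap Q$;

$\cdot$ the restriction $H^{d-1}(K_i)\To H^{d-1}(S)$ is onto.

\noin The union $U=\bigcup K_i$ is open, and each compact subset of $U$ lies in some $K_i$. Therefore
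\begin{equation}\label{link}
S\;\textrm{ is not null-homologous in }\;U.
\end{equation}
Put $X=Q\setminus U$. This compact set is nonempty, because $\Delta\not\subseteq U$ by \eqref{link}. Let $A_d$ be the closure in $C(X)$ of the quotients $p/q$, where $p$ and $q$ are polynomials and $q$ has no zeros on $X$. No $p_i$ has a zero on $X$, so the elements $p_i/q$ are invertible in $A_d$. They form a dense set, and thus $\tsr(A_d)=1$.

Choose $0<\e<1$ such that the $3\e$-neighborhood of $S$ lies in $U$. Suppose that $\tsr(A_d(\Delta))\leq d$. The map $(z,t)\mapsto z-t$, from $X\times\Delta$ to $\C^d$, is an element of $A_d(\Delta)^d$. Approximating it by a unimodular element, we get a continuous map $\eta:X\times\Delta\To\C^d$ with $|\eta|<\e$ such that $z-t+\eta$ has no zeros on $X\times\Delta$. By extension and approximation, we may assume that $\eta$ is defined and smooth on $Q\times\Delta$, with $|\eta|<\e$ throughout.

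Let $\kappa:\Delta\To[0,1]$ be a smooth function which equals $1$ for $|t|\leq 1-\e$ and vanishes near $S$. Define $G:Q\times\Delta\To\C^d$ by
\[G(z,t)=z-t+\kappa(t)\,\eta(z,t).\]
Then $G$ has no zeros on $X\times\Delta$. This is clear for $|t|\leq 1-\e$, while for $|t|>1-\e$ and $z\in X$ we have $|z-t|>2\e$. Also, $G$ has no zeros on $\partial Q\times\Delta$, where $|z-t|\geq 1$. These properties persist if we add a small constant vector to $\eta$. For a generic such vector, $0$ is a regular value of $G$: where $\kappa>0$ this follows from Sard's theorem, and where $\kappa=0$ the map $G$ is a submersion in $z$.

Thus $Z=G^{-1}(0)$ is a compact oriented manifold of dimension $3d-2d=d$, with boundary $\{(t,t):t\in S\}$. The projection $(z,t)\mapsto z$ maps $Z$ into $Q\setminus X\subseteq U$, and it maps $\partial Z$ diffeomorphically onto $S$. This contradicts \eqref{link}. Since $\Delta$ is homeomorphic to $I^d$, we are done.
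\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $A$ be the unitization of the $c_0$-direct sum of the algebras $A_d$, $d\geq 2$. This is a uniform algebra. An element of $A$ with non-zero scalar part has invertible components in all but finitely many $A_d$, with uniformly bounded inverses. The remaining components can be made invertible by a small perturbation. Such elements are dense, so $\tsr(A)=1$.

Corollary~\ref{generic} b) gives $\tsr(A(I^d))\leq d+1$. For $d\geq 2$, the algebra $A_d(I^d)$ is a quotient of $A(I^d)$, so equality holds by Proposition~\ref{Ad}. Finally, $\tsr(A(I))\geq\tsr(A(I^2))-1=2$.
\end{proof}


\section{Applications}\label{App}
Throughout this section, $A$ is a Banach algebra with $\tsr(A)=n<\infty$, and $X$ is a finite CW-complex of dimension $d$. By Theorem~\ref{counter}, the topological stable rank of $A(X)$ can be as large as $n+d$. Nevertheless, in the following statements only half the dimension of $X$ counts, just as it does for complex vector bundles.

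\subsection{Algebras of continuous functions}
\begin{cor}
For all $k\geq 0$ we have $\csr_k(A(X))\leq n+\big\lfloor\frac{1}{2}(k+d)\big\rfloor+1$.
\end{cor}

\begin{proof}
If $m\geq n+\big\lfloor\frac{1}{2}(k+d)\big\rfloor+1$, then $\Lg_m(A)$ is $(k+d)$-connected. So the space of maps from $X$ to $\Lg_m(A)$ is $k$-connected. By Lemma~\ref{basic} b), this space is $\Lg_m(A(X))$.
\end{proof}

\subsection{Splitting and cancellation}
A finitely generated projective $A(X)$-module $M$ is the range of a continuous family of idempotent matrices over $A$. We denote its fibers by $M_x$. Nearby idempotents are conjugate by an invertible matrix which depends continuously on them. Hence the sets $\Um(M_x)$ form a locally trivial bundle over $X$. By Lemma~\ref{basic} b), $\Um(M)$ is the space of sections of this bundle. We obtain analogues of Serre's splitting theorem and of Bass's cancellation theorem.

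\begin{cor}
Let $M$ be a finitely generated projective $A(X)$-module, each of whose fibers has a direct summand isomorphic to $A^m$.

a) If $m\geq n+\big\lceil\frac{1}{2}d\big\rceil$, then $M$ has a direct summand isomorphic to $A(X)$.

b) If $m\geq n+\big\lfloor\frac{1}{2}d\big\rfloor$, then $M\oplus A(X)^s\simeq M'\oplus A(X)^s$ implies $M\simeq M'$.
\end{cor}

\begin{proof}
a) The case $d=0$ is clear. If $d\geq 1$, then each $\Um(M_x)$ is $(d-1)$-connected by Theorem~\ref{mainF}. So the bundle has a section, and a unimodular element generates a free direct summand.

b) By induction we may take $s=1$. Each $\Um(M_x\oplus A)$ is $(2(m-n)+1)$-connected by Theorem~\ref{mainF}, hence $d$-connected. So $\Um(M\oplus A(X))$ is connected. The two given decompositions provide two unimodular elements of $M\oplus A(X)$, with quotients isomorphic to $M$ and $M'$. By Lemma~\ref{basic} a), an automorphism carries one element to the other. Hence $M\simeq M'$.
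\end{proof}

The topological stable rank enters our arguments only through Lemma~\ref{euclid}; Theorem~\ref{okaF} holds for all Banach algebras. We do not know a substitute for that lemma in terms of the Bass stable rank, which can be smaller.

\begin{ques}
Is there an absolute constant $C$ such that $\csr_k(A)\leq\bsr(A)+\frac{1}{2}k+C$ for all complex Banach algebras $A$ and all $k\geq 0$?
\end{ques}


\end{document}
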